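\documentclass{siamltex}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\R}{\mathbb R}
\newcommand{\bC}{\mathbf C}
\newcommand{\bF}{\mathbf F}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bV}{\mathbf V}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bbf}{\mathbf f}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\bde}{\boldsymbol\delta}
\newcommand{\bph}{\boldsymbol\phi}
\newcommand{\A}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
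\newcommand{\T}{\mathcal T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\divG}{\operatorname{div}_\Gamma}
\newcommand{\gradG}{\nabla_\Gamma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Sharp geometric errors and maximum norm estimates for the Taylor-Hood Surface Finite Element Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study penalized Taylor-Hood elements of degree $m$ for the surface Stokes equation on an approximate surface of degree $k$. The known energy error bound is of order $h^m+h^k$, whereas for scalar problems the order is $h^m+h^{k+1}$. We prove that the term $h^k$ is sharp for the standard method. We then show that a modification with the same unknowns and the same geometric input has order $h^m+h^{k+1}$ for the tangential velocity in $H^1$ and the pressure in $L^2$, and that the exponent $k+1$ is again sharp. For both methods we derive error bounds in $W^{1,s}\times L^s$ and velocity error bounds in $L^s$, for all $1<s\le\infty$, $k\ge1$ and $m\ge2$.
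\end{abstract}

\section{Introduction}
On a piecewise polynomial surface a vector field cannot, in general, be both continuous and tangential. Finite element methods for the Stokes equation on a surface $\Gamma\subset\R^3$ therefore relax one of the two properties. Tangentiality is imposed by a penalty in \cite{Brandner,HP,Reusken} and by a Lagrange multiplier in \cite{EM,Fries}. Tangential spaces with weakened continuity are analyzed in \cite{DK,DN}.

The subject of this paper is the Taylor-Hood-SFEM. It applies the scalar surface finite element method \cite{Demlow,DE} to the pressure (degree $m-1$) and to three velocity components (degree $m\ge2$) on a surface $\Gamma_h^k$ of degree $k\geq 1$. The normal velocity is penalized by means of an approximate normal $\hat\bn_h$ of accuracy $h^{k+1}$. Reusken \cite{Reusken} proved that this method, which we call (S), is stable and has an energy error of order $h^m+h^k$. For the Laplace-Beltrami equation more is known \cite{Demlow}: the geometric error is of order $h^{k+1}$ also in the energy norm, and there are maximum norm estimates.

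Our aim is to \emph{close both gaps between the scalar and the Stokes theory}. Along with (S) we consider a modified method (M), in which $\hat\bn_h$ is also used in the strain tensor and in the divergence. Let $1<s\le\infty$, and put $\ell_s:=1$ for $s<\infty$ and $\ell_\infty:=|\log h|$. For smooth solutions and accurate data we obtain the following orders.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
 & $\|\bu-\bP\bu_h\|_{W^{1,s}}+\|p-p_h\|_{L^s}$ & $\|\bu-\bu_h\|_{L^s}$\\ \hline
(S) & $h^m+h^k$ & $h^{m+1}+\ell_s h^{k+1}$\\
(M) & $h^m+\ell_s h^{k+1}$ & $h^{m+1}+h^{k+1}$
\end{tabular}
\end{center}
Here $\bP$ is the tangential projection. For (S) the first bound holds in the $L^s$ version of the full energy norm, and the case $s=2$ is the estimate of \cite{Reusken}. Method (M) gains one geometric order under the same assumptions on $\Gamma_h^k$ and $\hat\bn_h$. For example, the $\bP_2$-$P_1$ pair is second order accurate on \emph{flat} triangles with linearly interpolated vertex normals. We prove that the exponents $k$ and $k+1$ in the first column cannot be increased and that, for $k=1$, the logarithm in the first row cannot be removed. We do not know whether this logarithm is needed for $k\ge2$, or whether the one in the second row is needed.

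Three arguments carry the analysis. First, we prove $L^s$ estimates, $1\le s\le\infty$, for the penalized Galerkin projection on the exact surface. We use superapproximation and local energy estimates in the tradition of \cite{NS,SW}; for the Euclidean Stokes problem see \cite{AL,GNS,GL}. Second, we isolate the terms of order $h^k$ in the consistency error of (S). They contain the gradient of the distance between $\Gamma$ and $\Gamma_h^k$. For smooth test functions they gain one order by partial integration, an idea taken from \cite{HLL}, cf.\ also \cite{WZ}. For oscillating test functions they do not, which yields the lower bound. Third, in (M) the only consistency error of order $h^k$ comes from the penalty term, and we show that to leading order it changes only the normal velocity. The paper is purely theoretical; computations with (S) can be found in \cite{Brandner}.

Apart from \cite{Reusken}, whose discrete inf-sup result we use, the closest work is that of Hardering and Praetorius \cite{HP}. They need no improved normal and obtain tangential errors of order $h^m+h^k$ in $H^1$ and, for $k\ge2$, of order $h^{m+1}+h^{k+1}$ in $L^2$. The geometric energy error is also of order $h^k$ in \cite{DK,DN,EM} and, for the vector Laplacian, in \cite{HLL}. The difference to the scalar case is pointed out in \cite{NHP}, and the difficulties with $L^2$ estimates for $k=1$ are discussed in \cite{DK}. Componentwise formulations with a normal that is supplied independently of the triangulation have been used in computations, e.g., in \cite{NNV}. We are not aware of earlier proofs of the order $k+1$ in $H^1\times L^2$, of lower bounds, or of maximum norm estimates for the Taylor-Hood-SFEM.

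\section{Continuous problem}
Let $\Gamma\subset\R^3$ be a closed connected $C^\infty$ surface with signed distance function $d$. Near $\Gamma$ we set $\bn=\nabla d$, $\bH=\nabla^2d$, $\bP=\bI-\bn\bn^T$ and $\pi(x)=x-d(x)\bn(x)$. For $q:\Gamma\to\R$ and $\bv:\Gamma\to\R^3$ we write $\gradG q=\nabla(q\circ\pi)$, $D\bv$ for the Jacobian of $\bv\circ\pi$ on $\Gamma$, and
\[
 v_N:=\bn\cdot\bv,\qquad E(\bv):=\sym(\bP D\bv),\qquad \divG\bv:=\tr D\bv .
\]
The divergence of a matrix is taken row by row. We have $D\bv=D\bv\,\bP$ and
\begin{equation}\label{ident}
 E(\bP\bv)=E(\bv)-v_N\bH,\qquad \bn^TD\bv=-(\bH\bv)^T\quad\text{if } v_N=0 .
\end{equation}
The scalar product of $L^2(\Gamma)$ is $(\cdot,\cdot)$, the mean of $q$ over $\Gamma$ is $\bar q$, and $s'$ is the exponent conjugate to $s$. Norms without a domain refer to $\Gamma$. The mesh size $h$ is always sufficiently small. Constants in $\lesssim$, $\sim$ and $O(\cdot)$ do not depend on $h$, but may depend on $s$.

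Given a tangential $\bbf$ and $g$ with $\bar g=0$, we seek a tangential $\bu$ and $p$ with $\bar p=0$ such that
\begin{equation}\label{strong}
 -\bP\divG E(\bu)+\bu+\gradG p=\bbf,\qquad \divG\bu=g .
\end{equation}
Capital letters denote velocity-pressure pairs: $U=(\bu,p)$, $V=(\bv,q)$, $W=(\bw,\xi)$, $Z=(\bz,\zeta)$. A pair is called tangential if its velocity is, and $\bv$ is identified with $(\bv,0)$. Define
\begin{gather*}
 a(\bu,\bv):=(E(\bP\bu),E(\bP\bv))+(\bP\bu,\bP\bv),\qquad b(\bv,q):=-(\divG\bP\bv,q),\\
 k(\bu,\bv):=h^{-2}(u_N,v_N),\\
 \A(U,V):=a(\bu,\bv)+k(\bu,\bv)+b(\bv,p)+b(\bu,q)-(\bar p,q).
\end{gather*}
The surface Korn inequality \cite{JOR} states that $\|\bP\bv\|_{H^1}^2\lesssim a(\bv,\bv)$. The form $\A$ is symmetric, and the solution of \eqref{strong} satisfies
\begin{equation}\label{weak}
 \A(U,V)=\cF(V):=(\bbf,\bv)-(g,q)\qquad\text{for all }V\in H^1(\Gamma)^3\times L^2(\Gamma).
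\end{equation}
Owing to the last term in $\A$, problem \eqref{weak} is uniquely solvable also if $\bar g\neq0$. For tangential $\bbf$ its solution is tangential and independent of $h$. We denote it by $\cS(\bbf,g)$.

\subsection{Regularity}
We measure smoothness by
\[
 [V]_j:=\sum_{i\le j+1}|D^i\bv|+\sum_{i\le j}|D^iq|,\qquad
 \|V\|_{j,s}:=\|[V]_j\|_{L^s}\sim\|\bv\|_{W^{j+1,s}}+\|q\|_{W^{j,s}} .
\]
\begin{lemma}\label{lemreg}
Let $Z=\cS(\bph,\psi)$. For $1<s<\infty$ and $j=0,1$ we have
\begin{equation}\label{reg}
 \|Z\|_{j,s}\lesssim\|\bph\|_{W^{j-1,s}}+\|\psi\|_{W^{j,s}} .
\end{equation}
If $\bph=\bP(\bph_0-\divG\bF)$ and $x$ has distance $\varrho>0$ from the supports of $\bph_0$, $\bF$ and $\psi$, then for $j=0,1,2$
\begin{equation}\label{decay}
 [Z]_j(x)\lesssim\varrho^{-1-j}\|\bph_0\|_{L^1}+\varrho^{-2-j}\big(\|\bF\|_{L^1}+\|\psi\|_{L^1}\big).
\end{equation}
\end{lemma}
\begin{proof}
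We use three standard facts on classical pseudodifferential operators on a closed surface, see \cite[Chapter I]{Shubin} and \cite[Chapter VI]{Stein}. The inverse of an invertible elliptic operator of order $t$ has order $-t$. An operator of integer order $t$ maps $W^{j+t,s}$ boundedly into $W^{j,s}$ for $1<s<\infty$. If $t>-2$, its kernel is bounded by $C|x-y|^{-2-t}$ off the diagonal.

On tangential fields, $L:=-\bP\divG E+\bI$ is positive definite with principal symbol $\frac12(|\eta|^2\bI+\eta\eta^T)$. Thus $L^{-1}$ has order $-2$. The operator $\Sigma q:=-\divG L^{-1}\gradG q+\bar q$ has principal symbol $1$ and is self-adjoint and injective. Hence it has an inverse of order $0$. The solution is
\[
 \zeta=\Sigma^{-1}(\psi-\divG L^{-1}\bph),\qquad \bz=L^{-1}(\bph-\gradG\zeta).
\]
Each derivative in $[Z]_j$ is therefore obtained by applying operators of order $j-1$ to $\bph$ (or $\bph_0$) and of order $j$ to $\psi$ (and $\bF$). Both estimates follow.
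\end{proof}

\section{Surface approximation and Taylor-Hood finite element spaces}
We use the construction of \cite{Demlow}. Let $\Gamma_h$ be a polyhedral surface with vertices on $\Gamma$ such that $\pi:\Gamma_h\to\Gamma$ is a homeomorphism. Its faces are triangles from a shape regular and quasi-uniform family, with maximal diameter $h$. Let $\pi_k$ be the Lagrange interpolant of degree $k$ of $\pi|_{\Gamma_h}$ and $\Gamma_h^k:=\pi_k(\Gamma_h)$. The normal, tangential projection, elementwise Weingarten map, scalar gradient and componentwise gradient on $\Gamma_h^k$ are $\bn_h$, $\bP_h$, $\bH_h$, $\nabla_h$ and $D_h$. Note that $\bH_h=0$ if $k=1$. The scalar product and the mean on $\Gamma_h^k$ are $(\cdot,\cdot)_h$ and $\bar q^h$.

\emph{Functions on $\Gamma_h^k$ are identified with their lifts to $\Gamma$ under $\pi$.} Accordingly, $\T_h$ denotes the set of images of the faces under $\pi\circ\pi_k$, and $\Gamma_h^k=\{y+d_h(y)\bn(y)\mid y\in\Gamma\}$ with a continuous, piecewise smooth function $d_h$. Put $\bth:=\bP\bn_h$. As $\bn_h$ is orthogonal to this graph, $(\bI+d_h\bH)\bth=-(\bn\cdot\bn_h)\gradG d_h$. Interpolation theory and $d\circ\pi=0$ give, elementwise and for all $j\geq0$ (cf.\ \cite{Demlow}),
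\begin{equation}\label{geo1}
\begin{gathered}
 |D^j(\pi-\pi_k)|\lesssim h^{(k+1-j)_+},\qquad |D^jd_h|\lesssim h^{(k+1-j)_+},\\
 |D^j\bth|\lesssim h^{(k-j)_+},\qquad|\bH-\bH_h|\lesssim h^{k-1}.
\end{gathered}
\end{equation}
Since $\bn_h=(1-|\bth|^2)^{1/2}\bn+\bth$, it follows that
\begin{equation}\label{geo2}
\begin{gathered}
 \bth=-\gradG d_h+O(h^{2k+1}),\\
 \bP_h=\bP-\bn\bth^T-\bth\bn^T+O(h^{2k}),\qquad \bP\bP_h\bP=\bP-\bth\bth^T .
\end{gathered}
\end{equation}
Derivatives and surface measures transform according to
\begin{equation}\label{geo3}
\begin{gathered}
 D_h\bv=D\bv\,(\bI+d_h\bH)^{-1}\bP_h,\qquad \nabla_hq=\bP_h(\bI+d_h\bH)^{-1}\gradG q,\\
 d\sigma_h=\det(\bI+d_h\bH)(1-|\bth|^2)^{-1/2}d\sigma=(1+O(h^{k+1}))\,d\sigma .
\end{gathered}
\end{equation}

Let $S_h^j$ consist of the continuous functions $v$ for which $v\circ\pi\circ\pi_k$ is piecewise polynomial of degree $j$. For $m\ge2$ the Taylor-Hood pair is
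\[
 X_h:=\bV_h\times Q_h:=(S_h^m)^3\times S_h^{m-1},
\]
and $I_h$ denotes nodal interpolation in these spaces. We use the densities
\[
 N(V):=|\bv|+|D\bv|+h^{-1}|v_N|+|q|,\qquad N^+(V):=h^{-1}|\bv|+|D\bv|+|q|,
\]
which satisfy $N\lesssim N^+$, and the norms
\[
 \en{V}_s:=\|N(V)\|_{L^s}+h\|\gradG q\|_{L^s},\qquad 1\le s\le\infty .
\]
For $s=2$ the first summand is equivalent to the energy norm of \cite{Reusken}. Clearly
\begin{equation}\label{cont}
 |\A(V,W)|\lesssim (N(V),N(W))+|(\bar q,\xi)|\lesssim\en{V}_s\en{W}_{s'} .
\end{equation}
On $T\in\T_h$, replacing $\bn$ by one of its values $\bn_T$ changes $N(V)$ by at most a constant factor. Hence, for $V_h\in X_h$, the density $N(V_h)$ is comparable to the length of a vector of mapped polynomials, and we have the inverse estimates
\begin{equation}\label{inv}
 \|N(V_h)\|_{L^\infty(T)}\lesssim h^{-2/s}\|\beta N(V_h)\|_{L^s(T)},\qquad \en{V_h}_s\sim\|N(V_h)\|_{L^s}.
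\end{equation}
Here $\beta$ is the image of any fixed continuous function $\not\equiv0$ on the reference triangle.

Let $\Pi_h$ be the quasi-interpolation into $X_h$ obtained by elementwise projection and averaging of nodal values, cf.\ \cite{EG,HP}. Let $\omega_T$ be the patch around $T$. For $1\le r\le m$, $1\le s\le\infty$ and $\Xi=V-\Pi_hV$ one has
\begin{multline}\label{interp}
 h^{2/s-1}\|N^+(\Xi)\|_{L^2(T)}+\|N^+(\Xi)\|_{L^s(T)}\\
 +h\|\gradG(q-\Pi_hq)\|_{L^s(T)}\lesssim h^r\|[V]_r\|_{L^s(\omega_T)} .
\end{multline}
For the first term one uses the two-dimensional embedding $W^{1,1}\subset L^2$.

\section{Discrete problems}
As in \cite{Reusken}, an improved normal is given. We assume
\begin{equation}\label{normal}
 \hat\bn_h\in(S_h^{\max\{k,m\}})^3,\qquad |\bde|\lesssim h^{k+1}\quad\text{for }\bde:=\hat\bn_h-\bn .
\end{equation}
An inverse estimate for the difference between $\hat\bn_h$ and the interpolant of $\bn$ shows that $|D\bde|\lesssim h^k$. With $\hat\bP_h:=\bI-\hat\bn_h\hat\bn_h^T$ we define two discrete strain tensors,
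\begin{align*}
 E_{T,h}(\bv)&:=\sym(\bP_hD_h\bv)-(\bn_h\cdot\bv)\bH_h,\\
 \hat E_h(\bv)&:=\hat\bP_h\sym\big(D_h\bv-(\hat\bn_h\cdot\bv)D_h\hat\bn_h\big)\hat\bP_h .
\end{align*}
The standard and the modified method use the following forms:
\begin{align*}
 \text{(S)}\qquad a_h(\bu,\bv)&:=(E_{T,h}(\bu),E_{T,h}(\bv))_h+(\bP_h\bu,\bP_h\bv)_h,\\
  b_h(\bv,q)&:=(\bv,\nabla_hq)_h,\\[1ex]
 \text{(M)}\qquad a_h(\bu,\bv)&:=(\hat E_h(\bu),\hat E_h(\bv))_h+(\hat\bP_h\bu,\hat\bP_h\bv)_h,\\
  b_h(\bv,q)&:=-(\tr\hat E_h(\bv),q-\bar q^h)_h .
\end{align*}
In both cases $k_h(\bu,\bv):=h^{-2}(\hat\bn_h\cdot\bu,\hat\bn_h\cdot\bv)_h$ and
\[
 \A_h(U,V):=a_h(\bu,\bv)+k_h(\bu,\bv)+b_h(\bv,p)+b_h(\bu,q)-(\bar p^h,q)_h .
\]
Given data $\bbf_h$, $g_h$ with $(g_h,1)_h=0$, the discrete solution $U_h=(\bu_h,p_h)\in X_h$ is defined by
\begin{equation}\label{discrete}
 \A_h(U_h,V_h)=\cF_h(V_h):=(\bbf_h,\bv_h)_h-(g_h,q_h)_h\qquad\text{for all }V_h\in X_h .
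\end{equation}
Testing with $(0,1)$ gives $(p_h,1)_h=0$. Thus \eqref{discrete} is the usual saddle point problem with mean-free trial and test pressures, and (S) is exactly the method of \cite{Reusken}. The data error is
\[
 \cD_s:=\|\bbf-\bbf_h\|_{L^s}+\|g-g_h\|_{L^s}.
\]
The choice $\bbf_h=\bbf$, $g_h=g-\bar g^h$ gives $\cD_s\lesssim h^{k+1}\|g\|_{L^s}$. By \eqref{strong} and \eqref{geo3},
\begin{equation}\label{data}
 |(\cF-\cF_h)(V)|\lesssim\big(\cD_s+h^{k+1}\|U\|_{1,s}\big)\big(\|\bv\|_{L^{s'}}+\|q\|_{L^{s'}}\big).
\end{equation}

\section{Error analysis}
We begin with the geometric perturbation $\G:=\A_h-\A$. Put $\gamma:=0$ if $k=1$ and $\gamma:=1$ if $k\ge2$, and
\[
 \Theta(\bv):=\sym\big(\bth(\bH\bv)^T\big)-\gamma(\bth\cdot\bv)\bH .
\]
\begin{lemma}\label{lemgeo}
Let $1\le s\le\infty$. Both methods satisfy
\begin{align}
 |\G(V,W)|&\lesssim h^k\en{V}_s\en{W}_{s'},\label{G1}\\
 |\G(V,W)|&\lesssim h^{k+1}\|V\|_{1,s}\|W\|_{1,s'}\quad\text{for tangential }V,W.\label{G2}
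\end{align}
For {\rm (S)} and tangential $\bv,\bw$ we have
\begin{equation}\label{G3}
 \big|\G(\bv,\bw)-(\Theta(\bv),E(\bw))-(E(\bv),\Theta(\bw))\big|\lesssim h^{k+1}\en{\bv}_s\en{\bw}_{s'} .
\end{equation}
For {\rm (M)} and all $V,W$ we have
\begin{equation}\label{G4}
 \big|\G(V,W)-(k_h-k)(\bv,\bw)\big|\lesssim h^{k+1}\en{V}_s\en{W}_{s'},
\end{equation}
where the term $(k_h-k)(\bv,\bw)$ may be dropped if $V$ and $W$ are tangential.
\end{lemma}
\begin{proof}
By \eqref{geo3}, replacing $d\sigma_h$ by $d\sigma$ and $(\bI+d_h\bH)^{-1}$ by $\bI$ causes errors of order $h^{k+1}$, which are admissible in all four estimates. This also takes care of the mean value terms. Next, $h^{-1}\hat\bn_h\cdot\bv=h^{-1}v_N+O(h^k)|\bv|$. Hence $k_h-k$ obeys \eqref{G1}, and for tangential fields it is bounded by $Ch^{2k}\|\bv\|_{L^s}\|\bw\|_{L^{s'}}$. Note that $2k\ge k+1$.

Consider (M). From $\hat\bP_h=\bP+O(h^{k+1})$ and the last identity in \eqref{geo2} we get $\hat\bP_hD_h\bv\hat\bP_h=\bP D\bv+O(h^{k+1})|D\bv|$. In particular $\hat\bP_hD_h\hat\bn_h\hat\bP_h=\bH+O(h^k)$. With \eqref{ident},
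\[
 |\hat E_h(\bv)-E(\bP\bv)|\lesssim h^{k+1}(|\bv|+|D\bv|)+h^k|v_N|= h^{k+1}N(\bv).
\]
Since $b(\bv,q)=-(\tr E(\bP\bv),q-\bar q^h)$, this proves \eqref{G4}, and with it \eqref{G1} and \eqref{G2}.

Consider (S). We have $\bv\cdot\bP_h\gradG q=\bv\cdot\gradG q-(\bv\cdot\bn_h)(\bth\cdot\gradG q)$ and $|\bv\cdot\bn_h|\lesssim hN(\bv)$. As $b(\bv,q)=(\bv,\gradG q)$, we obtain
\begin{equation}\label{Gb}
 |(b_h-b)(\bv,q)|\lesssim h^{k+1}\en{\bv}_s\|\gradG q\|_{L^{s'}} .
\end{equation}
Moreover $|E_{T,h}(\bv)-E(\bP\bv)|\lesssim h^k(|\bv|+|D\bv|)+h^{k-1}|v_N|= h^kN(\bv)$, and \eqref{G1} follows. Now let $\bv,\bw$ be tangential. By \eqref{ident} and \eqref{geo2},
\[
 \bP\bP_hD\bv\,\bP_h\bP=\bP D\bv+\bth(\bH\bv)^T+O(h^{2k})|D\bv| .
\]
Furthermore $(\bn_h\cdot\bv)\bH_h=\gamma(\bth\cdot\bv)\bH+O(h^{k+1})|\bv|$, because $\bH_h=0$ for $k=1$ and $2k-1\ge k+1$ for $k\geq2$. Thus
\[
 \bP\big(E_{T,h}(\bv)-E(\bv)\big)\bP=\Theta(\bv)+O(h^{k+1})N(\bv).
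\]
Only this part of $E_{T,h}(\bv)-E(\bv)$ contributes to the product with $E(\bw)=\bP E(\bw)\bP$. The product of the two strain errors is $O(h^{2k})N(\bv)N(\bw)$, and so is $\bP_h\bv\cdot\bP_h\bw-\bv\cdot\bw$. This proves \eqref{G3}.

Finally, $(\Theta(\bv),E(\bw))=(\bth,\bt)$ with the tangential field $\bt=E(\bw)\bH\bv-\gamma(\bH:E(\bw))\bv$. Following \cite{HLL}, we use \eqref{geo2} and integrate by parts:
\begin{equation}\label{parts}
 (\bth,\bt)=(d_h,\divG\bt)+O(h^{2k+1})\|\bt\|_{L^1}.
\end{equation}
This is bounded by $Ch^{k+1}\|\bv\|_{W^{1,s}}\|\bw\|_{W^{2,s'}}$. The term $(E(\bv),\Theta(\bw))$ is treated in the same way. Together with \eqref{G3} and \eqref{Gb} we get \eqref{G2}.
\end{proof}

\subsection{Discrete stability}
We rely on the following result of \cite[Section 5.2]{Reusken}:
\begin{equation}\label{infsup}
 \sup_{\bv_h\in\bV_h}\frac{(\bv_h,\nabla_hq_h)_h}{\en{\bv_h}_2}\gtrsim\|q_h\|_{L^2}\qquad\text{for all }q_h\in Q_h\text{ with }(q_h,1)_h=0 .
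\end{equation}
\begin{lemma}\label{lemstab}
For $W_h\in X_h$ we have
\begin{equation}\label{stab}
 \en{W_h}_2\lesssim\sup_{V_h\in X_h}\frac{\A(W_h,V_h)}{\en{V_h}_2}.
\end{equation}
The same holds for $\A_h$. In particular, \eqref{discrete} is uniquely solvable for both methods.
\end{lemma}
\begin{proof}
For $\bv\in\bV_h$, inverse estimates for $\bn_T\cdot\bv$ and for $\bv$ give $\|\gradG v_N\|_{L^2(T)}\lesssim h^{-1}\|v_N\|_{L^2(T)}+\|\bv\|_{L^2(T)}$. With Korn's inequality we get $\en{\bv}_2^2\lesssim a(\bv,\bv)+k(\bv,\bv)$. By \eqref{Gb} and an inverse estimate, \eqref{infsup} remains true with $b(\bv_h,q_h)$ in the numerator. Since $b(\bv_h,1)=0$, this supremum controls $\|q_h-\bar q_h\|_{L^2}$ for every $q_h\in Q_h$. Brezzi's theorem yields \eqref{stab} for mean-free pressures. Constant pressures decouple and are controlled by the last term of $\A$. The claim for $\A_h$ follows from \eqref{G1}.
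\end{proof}

\subsection{The Galerkin projection in $L^s$}
For $U\in H^1(\Gamma)^3\times L^2(\Gamma)$, not necessarily tangential, define $R_hU\in X_h$ by $\A(U-R_hU,V_h)=0$ for all $V_h\in X_h$.
\begin{theorem}\label{thmritz}
For $1\le s\le\infty$ and $1\le r\le m$ we have
\begin{equation}\label{ritz}
 \en{U-R_hU}_s\lesssim h^r\|U\|_{r,s}.
\end{equation}
\end{theorem}
\begin{proof}
Write $\cE=(\be,\epsilon):=U-R_hU=\Xi+\cE_h$ with $\Xi:=U-\Pi_hU$ and $\cE_h\in X_h$. Testing with $(0,1)$ shows that $\bar\epsilon=0$. Let $\rho=h/\lambda$, where $\lambda\in(0,1)$ is so small that all patches $\omega_T$ have diameter less than $\rho$. We fix $\lambda$ in Step 3. Until then constants are independent of $\lambda$, provided that $\rho$ is below a fixed small number. For $y\in\Gamma$ let $B_j:=\{x\in\Gamma\mid|x-y|<j\rho\}$, write $\|\cdot\|_{B_j}$ for the norm of $L^2(B_j)$, and put
\[
 \cK=\cK(y):=\|N(\cE)\|_{B_5}+\rho^2\int_{\Gamma\setminus B_5}|x-y|^{-3}N(\cE)\,d\sigma .
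\]

\emph{Step 1: duality.} Let $\bph\in L^2$ be tangential and $\psi\in H^1$, both vanishing outside $B_3$. We claim that
\begin{equation}\label{step1}
 |(\be,\bph)-(\epsilon,\psi)|\lesssim h\cK\,\big(\|\bph\|_{L^2}+\|\psi\|_{H^1}\big).
\end{equation}
Normalize the last factor to one. Then $\|\bph\|_{L^1}\lesssim\rho$ and, by Friedrichs' inequality, $\|\psi\|_{L^1}\lesssim\rho^2$. For $Z=\cS(\bph,\psi)$, Lemma~\ref{lemreg} gives $\|Z\|_{1,2}\lesssim1$ and $[Z]_2(x)\lesssim\rho|x-y|^{-3}$ outside $B_4$. By \eqref{interp} and $m\ge2$,
\[
 \|N(Z-\Pi_hZ)\|_{L^2}\lesssim h,\qquad N(Z-\Pi_hZ)(x)\lesssim h^2\rho|x-y|^{-3}\quad\text{outside }B_5 .
\]
The left-hand side of \eqref{step1} equals $|\A(\cE,Z-\Pi_hZ)|$, so \eqref{cont} proves the claim. Taking $\bph=1_{B_3}\bP\be$, $\psi=0$ and using $|e_N|\le hN(\cE)$ we also find
\begin{equation}\label{step1b}
 \|\be\|_{B_3}\lesssim h\cK .
\end{equation}

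\emph{Step 2: a local estimate.} We show that
\begin{equation}\label{step2}
 \|N(\cE)\|_{B_1}\lesssim\|N^+(\Xi)\|_{B_3}+\lambda\cK .
\end{equation}
Let $\chi$ be a smooth function supported in $B_2$ with $\chi=1$ on $B_1$ and $|D^j\chi|\lesssim\rho^{-j}$. For $V_h\in X_h$ the function $I_h(\chi V_h)$ is supported in $B_3$, and
\begin{equation}\label{super}
 \|N(\chi V_h-I_h(\chi V_h))\|_{L^2}\lesssim\lambda\big(\|N(V_h)\|_{B_3}+\rho^{-1}\|\bv_h\|_{B_3}\big).
\end{equation}
Indeed, let $\chi_T$ and $\bv_T$ be the means of $\chi$ and $\bv_h$ on $T$. On $T$, the product $\chi V_h$ differs from a finite element function by $\big((\chi-\chi_T)(\bv_h-\bv_T)+\chi\bv_T,\ (\chi-\chi_T)q_h\big)$. Since $|\chi-\chi_T|\lesssim\lambda$, the densities $N^+$ of the interpolation errors of these three terms are bounded by constant multiples of $\lambda\|D\bv_h\|_{L^\infty(T)}$, $h\rho^{-2}|\bv_T|$ and $\lambda\|q_h\|_{L^\infty(T)}$. Inverse estimates give \eqref{super}.

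Put $W_h:=I_h(\chi\cE_h)$. From $N(\chi\Xi)\lesssim N^+(\Xi)$, \eqref{super} and \eqref{step1b} we get
\begin{equation}\label{Wh}
 \|N(\chi\cE-W_h)\|_{L^2}\lesssim\|N^+(\Xi)\|_{B_3}+\lambda\cK .
\end{equation}
It remains to bound $\en{W_h}_2$. For this we construct $V_h\in X_h$ with
\begin{equation}\label{test}
 \en{W_h}_2\lesssim\A(W_h,V_h),\qquad\|N(V_h)\|_{B_3}+\rho^{-1}\|\bv_h\|_{B_3}+\|q_h\|_{L^2}\lesssim1 .
\end{equation}
Let $(\tilde\bv_h,q_h)$ have norm one and attain the supremum in \eqref{stab}. Let $\bc$ be the mean of $\tilde\bv_h$ on $B_3$, and set $\bv_h:=\tilde\bv_h-I_h(\bP\bc)$. The embedding $H^1\subset L^4$ gives $|\bc|\lesssim\rho^{-1/2}$, hence $\|N(I_h(\bP\bc))\|_{B_3}\lesssim\rho|\bc|\lesssim\rho^{1/2}$. For small $\rho$ the correction therefore does not destroy the first inequality in \eqref{test}. Poincar\'e's inequality gives $\|\tilde\bv_h-\bc\|_{B_3}\lesssim\rho$, and thus $\|\bn\cdot\bc\|_{B_3}\lesssim\rho+\|\bn\cdot\tilde\bv_h\|_{L^2}\lesssim\rho$. The decomposition
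\[
 \bv_h=(\tilde\bv_h-\bc)+(\bn\cdot\bc)\bn+(\bP\bc-I_h(\bP\bc))
\]
now shows that $\|\bv_h\|_{B_3}\lesssim\rho+h\rho|\bc|\lesssim\rho$, which completes the proof of \eqref{test}.

By Galerkin orthogonality,
\begin{multline*}
 \A(W_h,V_h)=\A(W_h-\chi\cE,V_h)+\A(\cE,\chi V_h-I_h(\chi V_h))\\
 +\big[\A(\chi\cE,V_h)-\A(\cE,\chi V_h)\big].
\end{multline*}
By \eqref{cont} and \eqref{super}--\eqref{test}, the first two terms are bounded by the right-hand side of \eqref{step2}. In the bracket the penalty terms and the velocity mass terms cancel. The product rule, $\bar\epsilon=0$ and one partial integration show that it equals $(\be,\bph)-(\epsilon,\psi)$ with
\begin{align*}
 \bph&=E(\bP\bv_h)\gradG\chi+\bP\divG\sym\big(\bP\bv_h(\gradG\chi)^T\big)-q_h\gradG\chi,\\
 \psi&=\bar q_h\chi-\bv_h\cdot\gradG\chi .
\end{align*}
From \eqref{test} we get $\|\bph\|_{L^2}+\|\psi\|_{H^1}\lesssim\rho^{-1}$. By \eqref{step1} the bracket is bounded by $C\lambda\cK$, and \eqref{step2} follows.

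\emph{Step 3: summation.} Let $\{y_i\}$ be a maximal $\rho$-separated subset of $\Gamma$, so that the sets $B_1(y_i)$ cover $\Gamma$. Put $\mu_i:=\|N(\cE)\|_{B_1(y_i)}$ and $\nu_i:=\|N^+(\Xi)\|_{B_3(y_i)}$. Applying the Cauchy-Schwarz inequality on each $B_1(y_j)$, we obtain from \eqref{step2}
\[
 \mu_i\le C\nu_i+C\lambda\sum_j\big(1+|y_i-y_j|/\rho\big)^{-3}\mu_j .
\]
For $t\geq1$, a ball of radius $t\rho$ contains at most $Ct^2$ of the points $y_j$. Hence the matrix in the last sum has uniformly bounded row and column sums, and thus a uniformly bounded norm in $l^s$. We now fix $\lambda$ so small that this sum can be absorbed, and get $\|\mu\|_{l^s}\lesssim\|\nu\|_{l^s}$. From now on $\rho\sim h$, so \eqref{inv} and \eqref{interp} give
\[
 \en{\cE_h}_s\lesssim h^{2/s-1}\big(\|\mu\|_{l^s}+\|\nu\|_{l^s}\big)\lesssim h^r\|U\|_{r,s}.
\]
By \eqref{interp} the same bound holds for $\en{\Xi}_s$.
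\end{proof}

The next lemma takes the place of \eqref{stab} for $s\neq2$. It also provides a smooth tangential function close to the discrete test function, which allows us to use \eqref{G2}.
\begin{lemma}\label{lemdual}
Let $1<s\le\infty$ and $W_h\in X_h$. There are $Z_h\in X_h$ and a smooth tangential $Z$ such that
\[
 \en{W_h}_s\lesssim\A(W_h,Z_h),\qquad\en{Z_h}_{s'}\lesssim\ell_s,\qquad\en{Z-Z_h}_{s'}+h\|Z\|_{1,s'}\lesssim1 .
\]
\end{lemma}
\begin{proof}
Let $W_h=(\bw,\xi)\neq0$ and $N_T:=\|N(W_h)\|_{L^\infty(T)}$. Choose a piecewise constant $\alpha\ge0$ with $\|\alpha\|_{L^{s'}}=1$ and $\sum_T|T|\alpha_TN_T\gtrsim\en{W_h}_s$. We take $\alpha_T=0$ if $N_T=0$, and for $s=\infty$ we take $\alpha$ supported in a single element $T_0$. Let $\beta_T$ be the image of a fixed smooth nonzero function with compact support in the open reference triangle. Define
\[
 (\bph_0,\bF,\kappa,-\psi):=\sum_{N_T\neq0}\frac{\alpha_T}{N_T}\,\beta_T^2\,\big(\bw,D\bw,h^{-1}w_N,\xi\big).
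\]
These functions are smooth, and by inverse estimates their derivatives of order $j$ are bounded by $Ch^{-j}\alpha$. Put $\bph:=\bph_0-\divG\bF+h^{-1}\kappa\bn$. Partial integration and \eqref{inv} give
\[
 (\bph,\bw)-(\psi,\xi)\gtrsim\sum_{N_T\ne0}\frac{\alpha_T}{N_T}\|\beta_TN(W_h)\|_{L^2(T)}^2\gtrsim\en{W_h}_s .
\]
The left-hand side equals $\A(W_h,Z_h)$ if we define
\[
 Z:=\cS(\bP\bph,\psi),\qquad Z^\perp:=(h^2\phi_N\bn,0),\qquad Z_h:=R_h(Z+Z^\perp).
\]
The derivative bounds imply $\en{Z^\perp}_{s'}+h\|Z^\perp\|_{1,s'}\lesssim1$. We claim that
\begin{equation}\label{Zb}
 \|Z\|_{0,s'}\lesssim\ell_s,\qquad\|Z\|_{1,s'}\lesssim h^{-1}.
\end{equation}
For $s<\infty$ this follows from \eqref{reg}, since $\bP\bph=\bP(\bph_0-\divG\bF)$. For $s=\infty$ take $y\in T_0$ and $j=0,1$. By \eqref{reg}, $\|Z\|_{j,2}\lesssim h^{-1-j}$, so the integral of $[Z]_j$ over $|x-y|\le Ch$ is $O(h^{-j})$. Elsewhere $[Z]_j\lesssim|x-y|^{-2-j}$ by \eqref{decay}, and integration gives \eqref{Zb}. Finally, Theorem~\ref{thmritz} with $r=1$ and exponent $s'$ yields $\en{Z+Z^\perp-Z_h}_{s'}\lesssim1$. The assertions follow from the triangle inequality.
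\end{proof}

\subsection{Discretization error analysis}
From now on $U$ solves \eqref{strong}, $U_h$ solves \eqref{discrete}, and $\cE=(\be,\epsilon):=U-U_h$. By \eqref{weak} and \eqref{discrete}, for $Z_h\in X_h$ and any $Z$,
\begin{equation}\label{erreq}
 \A(\cE,Z_h)=(\cF-\cF_h)(Z_h)-\G(\cE,Z_h)+\G(U,Z_h-Z)+\G(U,Z).
\end{equation}
Our first main result applies to both methods.
\begin{theorem}\label{thmS}
Let $k\ge1$, $m\ge2$, $1\le r\le m$, $1<s\le\infty$, and $(\bu,p)\in W^{r+1,s}(\Gamma)^3\times W^{r,s}(\Gamma)$. Assume \eqref{normal}. For {\rm (S)} and {\rm (M)} we have
\begin{align}
 \en{U-U_h}_s&\lesssim h^r\|U\|_{r,s}+h^k\|U\|_{1,s}+\ell_s\cD_s,\label{S1}\\
 \|\bu-\bu_h\|_{L^s}&\lesssim h^{r+1}\|U\|_{r,s}+\ell_sh^{k+1}\|U\|_{1,s}+\cD_s .\label{S2}
\end{align}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lemdual} to $W_h=R_hU-U_h$ and note that $\A(W_h,Z_h)=\A(\cE,Z_h)$. We estimate the four terms in \eqref{erreq} by \eqref{data}, \eqref{G1}, \eqref{G1} and \eqref{G2}, respectively:
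\[
 \en{W_h}_s\lesssim\ell_s\big(\cD_s+h^{k+1}\|U\|_{1,s}+h^k\en{\cE}_s\big)+h^k\|U\|_{1,s}.
\]
We add \eqref{ritz} and absorb $\ell_sh^k\en{\cE}_s$. This proves \eqref{S1}.

For \eqref{S2} it suffices to treat $\bP\be$, since $\|e_N\|_{L^s}\le h\en{\cE}_s$. If $s<\infty$, we have to bound $(\be,\bph)$ for tangential $\bph$ with $\|\bph\|_{L^{s'}}=1$. If $s=\infty$, then
\[
 \|\bP\be\|_{L^\infty(T)}\le|T|^{-1}\|\bP\be\|_{L^1(T)}+Ch\en{\cE}_\infty ,
\]
so it suffices to consider tangential $\bph$ with $|\bph|\lesssim h^{-2}$ that are supported within distance $Ch$ of a point $y$. In both cases $Z:=\cS(\bph,0)$ and $Z_h:=\Pi_hZ$ satisfy
\begin{equation}\label{ZL}
 \en{Z}_{s'}\lesssim1,\qquad\|Z\|_{1,s'}\lesssim\ell_s,\qquad\en{Z-Z_h}_{s'}\lesssim h .
\end{equation}
For $s<\infty$ this follows from \eqref{reg} and \eqref{interp}. For $s=\infty$ we use $\|Z\|_{1,2}\lesssim h^{-1}$ and \eqref{interp} with $r=1$ within distance $C'h$ of $y$. Elsewhere we use $[Z]_j\lesssim|x-y|^{-1-j}$, $j=0,1,2$, and \eqref{interp} with $r=2$.

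Now $(\be,\bph)=\A(\cE,Z-Z_h)+\A(\cE,Z_h)$. From \eqref{erreq}, \eqref{data}, \eqref{G1}, \eqref{ZL} and \eqref{S1} we get
\begin{equation}\label{repr}
\begin{split}
 |(\be,\bph)-\G(U,Z)|&\lesssim h\en{\cE}_s+h^{k+1}\|U\|_{1,s}+\cD_s\\
 &\lesssim h^{r+1}\|U\|_{r,s}+h^{k+1}\|U\|_{1,s}+\cD_s .
\end{split}
\end{equation}
By \eqref{G2} and \eqref{ZL}, $|\G(U,Z)|\lesssim\ell_sh^{k+1}\|U\|_{1,s}$, which proves \eqref{S2}.
\end{proof}

The second main result shows that (M) has the geometric accuracy of the scalar method.
\begin{theorem}\label{thmM}
Under the assumptions of Theorem~\ref{thmS}, method {\rm (M)} satisfies
\begin{align}
 \|\bu-\bP\bu_h\|_{W^{1,s}}+\|p-p_h\|_{L^s}&\lesssim h^r\|U\|_{r,s}+\ell_s\big(h^{k+1}\|U\|_{1,s}+\cD_s\big),\label{M1}\\
 \|\bu-\bu_h\|_{L^s}&\lesssim h^{r+1}\|U\|_{r,s}+h^{k+1}\|U\|_{1,s}+\cD_s .\label{M2}
\end{align}
If $|\bn-\hat\bn_h|\lesssim h^{k+2}$, for instance if $m>k$ and $\hat\bn_h=I_h\bn$, then the left-hand side of \eqref{M1} can be replaced by the full norm $\en{U-U_h}_s$.
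\end{theorem}
\begin{proof}
In \eqref{repr} we now have $|\G(U,Z)|\lesssim h^{k+1}\|U\|_{1,s}$ by \eqref{G4} and \eqref{ZL}. This gives \eqref{M2}. If $k\ge m$, the remaining claims follow from \eqref{S1}. So let $k<m$, which implies $\hat\bn_h\in\bV_h$. We compare $U_h$ with
\[
 \hat U=(\hat\bu,p):=(\bu-\bu_\perp,p),\qquad \bu_\perp:=(\bde\cdot\bu)\bn .
\]
We have $\en{\hat U}_s\lesssim\|U\|_{1,s}$. Since $\bP\hat\bu=\bu$, we also have $\A(\hat U,V)=\cF(V)+k(\hat\bu,\bv)$. Moreover $\hat\bn_h\cdot\hat\bu=-(\bde\cdot\bu)(\bde\cdot\bn)=O(h^{2k+2})|\bu|$. Hence \eqref{G4} gives
\begin{equation}\label{consM}
\begin{split}
 |\A_h(\hat U,V)-\cF(V)|&\lesssim|k_h(\hat\bu,\bv)|+h^{k+1}\|U\|_{1,s}\en{V}_{s'}\\
 &\lesssim h^{k+1}\|U\|_{1,s}\en{V}_{s'} .
\end{split}
\end{equation}
Next we show that
\begin{equation}\label{uperp}
 \en{\bu_\perp-I_h\bu_\perp}_s\lesssim h^{k+1}\|U\|_{1,s}.
\end{equation}
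Write $\bu_\perp=\bM\bde$ with $\bM=\bn\bu^T$, and let $\bM_T$ be the mean of $\bM$ on $T$. As $I_h\hat\bn_h=\hat\bn_h$, we have on $T$
\[
 \bu_\perp-I_h\bu_\perp=(\bM-\bM_T)\bde-I_h\big((\bM-\bM_T)\bde\big)-\bM_T(\bn-I_h\bn).
\]
The scaled Sobolev inequality gives $\|\bM-\bM_T\|_{L^\infty(T)}\lesssim h^{1-2/s}\|\bu\|_{W^{2,s}(T)}$. In addition $N^+(\bde)\lesssim h^k$ and $N^+(\bn-I_h\bn)\lesssim h^m\le h^{k+1}$. Therefore the $L^s(T)$ norm of $N^+$ of each of the three terms is at most $Ch^{k+1}\|\bu\|_{W^{2,s}(T)}$, and \eqref{uperp} follows.

Let $\hat\cE:=\hat U-U_h$ and $W_h:=R_hU-I_h\bu_\perp-U_h$. Then $\en{\hat\cE-W_h}_s$ is bounded by \eqref{ritz} and \eqref{uperp}. For $Z_h\in X_h$ we have
\[
 \A(W_h,Z_h)=\A_h(\hat U,Z_h)-\cF_h(Z_h)-\G(\hat\cE,Z_h)+\A(\bu_\perp-I_h\bu_\perp,Z_h).
\]
With $Z_h$ from Lemma~\ref{lemdual}, the estimates \eqref{consM}, \eqref{data}, \eqref{G1} and \eqref{uperp} yield
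\[
 \en{W_h}_s\lesssim\ell_s\big(h^{k+1}\|U\|_{1,s}+\cD_s+h^k\en{\hat\cE}_s\big).
\]
After absorbing the last term we see that $\en{\hat\cE}_s$ is bounded by the right-hand side of \eqref{M1}. Since $\bP\hat\bu=\bu$, this proves \eqref{M1}. If $|\bde|\lesssim h^{k+2}$, then $|D\bde|\lesssim h^{k+1}$ by comparison with $I_h\bn$. Thus $\en{\bu_\perp}_s\lesssim h^{k+1}\|U\|_{1,s}$, and the last claim follows.
\end{proof}

\subsection{Sharpness of the geometric errors}
In this subsection the solutions are fixed and smooth, $\bbf_h=\bbf$ and $g_h=g=0$. We put
\[
 {\rm err}(U):=\|\bu-\bP\bu_h\|_{H^1}+\|p-p_h\|_{L^2}.
\]
We have to exclude surfaces that are approximated exceptionally well. We assume that there are $x_0\in\Gamma$ and a unit tangent vector $\tau$ at $x_0$ such that
\begin{equation}\label{nondeg}
 \text{the Gaussian curvature at $x_0$ is nonzero and}\quad\bn(x_0)\cdot\partial_\tau^{k+1}\pi(x_0)\neq0 .
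\end{equation}
\begin{remark}\rm
For $k=1$ every closed surface satisfies \eqref{nondeg}, because $\bn\cdot\partial_\tau^2\pi=-\tau\cdot\bH\tau$ and there is an elliptic point. For $k\ge2$ let $\Gamma$ be given near $x_0=0$ by $x_3=\varphi(x_1)-\frac12x_2^2$, with $\varphi(x_1)=-\frac12x_1^2+\alpha x_1^{k+1}$. Then $\pi(t,0,0)=(x_1,0,\varphi(x_1))$, where $x_1+\varphi(x_1)\varphi'(x_1)=t$. The parameter $\alpha$ changes $x_1$ only by $O(t^{k+2})$, so it adds $\alpha$ to the coefficient of $t^{k+1}$ in $\varphi(x_1)$. Hence \eqref{nondeg} holds for all $\alpha$ with at most one exception.
\end{remark}

\begin{theorem}\label{thmlow}
Assume \eqref{nondeg}. The following holds for every shape regular and quasi-uniform family of triangulations and every $\hat\bn_h$ that satisfies \eqref{normal}.

{\rm (i)} Let $m\ge k+1$ and $U_j=(\bn\times\ba_j,0)$, where $\ba_1,\ba_2,\ba_3$ is an orthonormal basis of $\R^3$. For {\rm (S)} we have $\sum_{j=1}^3{\rm err}(U_j)\sim h^k$.

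{\rm (ii)} Let $m\ge k+3$ and $U=(0,p)$ with $\bar p=0$, $p(x_0)\ne0$. For {\rm (M)} we have ${\rm err}(U)\sim h^{k+1}$.
\end{theorem}
\begin{proof}
The fields $\bu_j=\bn\times\ba_j$ are surface curls of linear functions, hence divergence free. The upper bounds are contained in Theorems~\ref{thmS} and \ref{thmM}. Let $\beta$ be, on each element, the image of the product of the barycentric coordinates. We first show that
\begin{equation}\label{thetalow}
 \int_T\beta|\bth|^2\,d\sigma\gtrsim h^{2k}|T|\qquad\text{for all $T$ in a fixed neighborhood of }x_0 .
\end{equation}
On the corresponding flat face, $d\circ\pi_k=\tilde\bn\cdot(\pi_k-\pi)$ with $\tilde\bn=\int_0^1\bn(\pi+t(\pi_k-\pi))\,dt$. Take a unit vector $\tau'$ parallel to this face and close to $\tau$. By \eqref{geo1} and Leibniz' rule,
\[
 \partial_{\tau'}^{k+1}(d\circ\pi_k)=-\bn\cdot\partial_{\tau'}^{k+1}\pi+O(h),
\]
which is bounded away from zero. So $\partial_{\tau'}(d\circ\pi_k)$ equals, up to $O(h^{k+1})$, a polynomial of degree $k$ with a $k$th derivative of size $\gtrsim1$. Equivalence of norms for polynomials and \eqref{geo2} give \eqref{thetalow}.

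Let $\nu=k$ in case (i) and $\nu=k+1$ in case (ii). Then $\en{\cE}_2\lesssim h^\nu$; in case (ii) note that $\hat U=U$ in the proof of Theorem~\ref{thmM}. Suppose that $\bz$ is continuous and tangential with
\begin{equation}\label{osc}
 |\bz|\lesssim h,\qquad|D\bz|\lesssim1,\qquad\en{\bz-I_h\bz}_\infty\lesssim h .
\end{equation}
We use \eqref{erreq} with $Z=\bz$ and $Z_h=I_h\bz$. By \eqref{data}, \eqref{G1} and, in case (ii), \eqref{G4} with $\bu=0$, the first three terms on the right are $O(h^{\nu+1})$. So is $\A(\cE,Z_h-Z)$. Since $\bz$ is tangential, $|\A(\cE,\bz)|\lesssim{\rm err}(U)$. Hence
\begin{equation}\label{low}
 |\G(U,\bz)|\lesssim{\rm err}(U)+h^{\nu+1}.
\end{equation}
In the rest of the proof $\kappa_1,\kappa_2$ are the principal curvatures, with $|\kappa_1|\le|\kappa_2|$.

(i) The fields $\bz_j:=-h^{-k}d_h\bH\bu_j$ satisfy \eqref{osc}, by \eqref{geo1} and $m\ge k+1$. We have $E(\bz_j)=h^{-k}\sym(\bth(\bH\bu_j)^T)+O(h)$ and $\Theta(\bz_j)=O(h^{k+1})$. Using \eqref{G3} and $\sum_j\bu_j\bu_j^T=\bP$ we get
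\[
 \sum_j\G(U_j,\bz_j)=h^{-k}\int_\Gamma\Big(\tfrac12(\kappa_1^2+\kappa_2^2)|\bth|^2+(\tfrac12-\gamma)|\bH\bth|^2\Big)d\sigma+O(h^{k+1}).
\]
The integrand is at least $\frac12\kappa_1^2|\bth|^2$. The claim follows from \eqref{thetalow} and \eqref{low}.

(ii) Let $\bz$ satisfy \eqref{osc} and vanish on all edges. Then $D_h\bz=\bP D_h\bz\,\bP+O(h)$ by \eqref{ident}. Furthermore $\hat\bP_h^2-\bP=O(h^{k+1})$ and $\bP(\hat\bP_h^2-\bP)\bP=O(h^{2k+2})$. Thus $\tr\hat E_h(\bz)=\tr(\bP D_h\bz\,\bP)+O(h^{k+2})$. With \eqref{geo2} and \eqref{geo3} this gives
\begin{gather*}
 \tr\hat E_h(\bz)\,d\sigma_h=\big(\divG\bz+\bM:D\bz+O(h^{k+2})\big)d\sigma,\\
 \bM:=d_h\big((\tr\bH)\bP-\bH\big)+\tfrac12|\bth|^2\bP-\bth\bth^T .
\end{gather*}
Both $\bar p^h$ and $(\tr\hat E_h(\bz),1)_h$ are $O(h^{k+1})$. Elementwise partial integration therefore yields
\[
 \G(U,\bz)=(b_h-b)(\bz,p)=\sum_T\int_Tp\,\bz\cdot\divG\bM\,d\sigma+O(h^{k+2}).
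\]
For $k\ge2$ the divergence of the part of $\bM$ that is quadratic in $\bth$ is $O(h^{2k-1})$. For $k=1$ the normal $\bn_h$ is piecewise constant, so $\bP D\bth=-(\bn\cdot\bn_h)\bH$, and the tangential component of this divergence is $(\bn\cdot\bn_h)(\tr\bH)\bth$. In both cases
\[
 \bP\divG\bM=\bC\bth+O(h^{k+1}),\qquad\bC:=\bH-\gamma(\tr\bH)\bP,\qquad|\bC\bth|\ge|\kappa_1||\bth| .
\]
Take $\bz:=h^{1-k}p\beta\bC\bth$. By \eqref{geo1}, $|\bz|+h|D\bz|\lesssim h$, and all elementwise derivatives of $\bz$ are $O(h^{-k-2})$. So \eqref{osc} holds for $m\ge k+3$. By \eqref{thetalow},
\[
 \G(U,\bz)=h^{1-k}\int_\Gamma\beta p^2|\bC\bth|^2\,d\sigma+O(h^{k+2})\gtrsim h^{k+1},
\]
and \eqref{low} completes the proof.
\end{proof}

Finally we show that the logarithm in \eqref{S2}, which is absent from \eqref{M2}, does occur for (S).
\begin{theorem}\label{thmlog}
Let $\Gamma$ be the unit sphere, $k=1$, $m\ge2$ and $\hat\bn_h=I_h\bn$. There are a solution $U=(\bu,0)$, with $\bu$ a rigid rotation, and a shape regular and quasi-uniform sequence of triangulations with $h\to0$ such that {\rm (S)} satisfies $\|\bu-\bu_h\|_{L^\infty}\gtrsim h^2|\log h|$.
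\end{theorem}
\begin{proof}
Let $\bu$ be a rigid rotation, so that $E(\bu)=0$. Let $\bph$ and $Z$ be as in the proof of \eqref{S2} for $s=\infty$. We use \eqref{G3}, \eqref{parts}, \eqref{ZL} and the equation $\bP\divG E(\bz)=\bz+\gradG\zeta-\bph$ to obtain
\[
 \G(\bu,\bz)=(d_h\bu,\divG E(\bz))+O(h^2)=(d_h\bu,\gradG\zeta)+O(h^2).
\]
By \eqref{geo2} and \eqref{geo3} with $\bH=\bP$,
\[
 (b_h-b)(\bu,\zeta)=\big((d_h+\tfrac12|\bth|^2)\bu-(\bth\cdot\bu)\bth,\gradG\zeta\big)+O(h^4|\log h|).
\]
Thus \eqref{repr} becomes
\begin{equation}\label{logrep}
 (\be,\bph)=(\bM\bu,\gradG\zeta)+O(h^2),\qquad\bM:=(2d_h+\tfrac12|\bth|^2)\bP-\bth\bth^T .
\end{equation}
Note that $\bM=O(h^2)$ and $\tr\bM=4d_h$. On the sphere the operator $L$ maps divergence free fields to divergence free fields. Hence $\Delta_\Gamma\zeta=\divG\bph$, and the Green's function $\frac1{2\pi}\log|x-x'|$ gives
\begin{equation}\label{zeta}
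 \zeta(x)=\frac1{2\pi}\int_\Gamma\frac{\bph(x')\cdot(x-x')}{|x-x'|^2}\,d\sigma(x')+{\rm const}.
\end{equation}

Fix $y\in\Gamma$, an orthonormal basis $\ba_1,\ba_2$ of the tangent plane at $y$, and rigid rotations $\bu_j$ with $\bu_j(y)=\ba_j$. Let $B=\{x\in\Gamma\mid|x-y|<h\}$ and $\bph_j=(-1)^{j+1}|B|^{-1}1_B\bP\ba_j$. For small $\eta>0$ consider the sector
\[
 \Omega:=\Big\{x\in\Gamma\ \Big|\ \frac h\eta\le|x-y|\le\eta,\ \Big|\frac{x-y}{|x-y|}-\ba_2\Big|\le\eta\Big\}.
\]
Start from any admissible family $\T_h$, and let $\Omega_h$ be the union of the elements that meet $\Omega$. On $\Omega_h$ we have $\bu_j=\ba_j+O(\eta)$ and, by differentiating \eqref{zeta}, $2\pi|x-y|^2\gradG\zeta_j=\ba_j+O(\eta)$.

We construct $\T_h'$ by splitting each face that belongs to $\Omega_h$ into three, with the projection of its barycenter onto $\Gamma$ as the new vertex. The new family is conforming, shape regular and quasi-uniform, with the same $h$. We mark its quantities by a prime. Each split face is replaced by a pyramid of height $\gtrsim h^2$ above it. Hence $d_h'\ge d_h$, and $\int_T(d_h'-d_h)\,d\sigma\gtrsim h^2|T|$ for $T\subset\Omega_h$. Outside $\Omega_h$ we have $\bM'=\bM$. From \eqref{logrep} we obtain
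\[
 \sum_{j=1}^2(\be_j'-\be_j,\bph_j)=\int_{\Omega_h}\frac{4(d_h'-d_h)+O(\eta h^2)}{2\pi|x-y|^2}\,d\sigma+O(h^2).
\]
The weight $|x-y|^{-2}$ varies by a bounded factor on each $T\subset\Omega_h$. For a fixed small $\eta$ the integral is therefore $\gtrsim h^2\int_\Omega|x-y|^{-2}d\sigma\gtrsim h^2|\log h|$. Since $\|\bph_j\|_{L^1}\le1$, one of $\be_1,\be_2,\be_1',\be_2'$ has maximum norm $\gtrsim h^2|\log h|$ along a sequence $h\to0$.
\end{proof}

\section{Linear algebra aspects}
The two methods have the same unknowns. Apart from the mean value constraint for the pressure, which can be imposed by one scalar multiplier, they also have the same sparsity pattern. Method (M) needs first derivatives of $\hat\bn_h$ instead of second derivatives of $\pi_k$.

By \eqref{G1} and the proof of Lemma~\ref{lemstab}, both methods satisfy
\[
 a_h(\bv_h,\bv_h)+k_h(\bv_h,\bv_h)\sim\en{\bv_h}_2^2,\qquad\sup_{\bv_h\in\bV_h}\frac{b_h(\bv_h,q_h)}{\en{\bv_h}_2}\sim\|q_h\|_{L^2}
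\]
for $\bv_h\in\bV_h$ and mean-free $q_h\in Q_h$. Consequently the velocity matrices of (S) and (M) are spectrally equivalent. On mean-free pressures both Schur complements are spectrally equivalent to the mass matrix. The block preconditioner analyzed for (S) in \cite[Section 6]{Reusken} can thus be used for (M) as well.

\begin{thebibliography}{99}

\bibitem{AL}
{\sc D.~N. Arnold and X.~Liu}, {\em Local error estimates for finite element discretizations of the Stokes equations}, RAIRO Mod\'el. Math. Anal. Num\'er., 29 (1995), pp.~367--389.

\bibitem{Brandner}
{\sc P.~Brandner, T.~Jankuhn, S.~Praetorius, A.~Reusken, and A.~Voigt}, {\em Finite element discretization methods for velocity-pressure and stream function formulations of surface Stokes equations}, SIAM J. Sci. Comput., 44 (2022), pp.~A1807--A1832.

\bibitem{Demlow}
{\sc A.~Demlow}, {\em Higher-order finite element methods and pointwise error estimates for elliptic problems on surfaces}, SIAM J. Numer. Anal., 47 (2009), pp.~805--827.

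\bibitem{DK}
{\sc A.~Demlow and O.~Kilicer}, {\em Error analysis of penalized $H({\rm div})$-conforming finite element methods for surface Stokes problems}, arXiv:2609.28729 (2026).

\bibitem{DN}
{\sc A.~Demlow and M.~Neilan}, {\em A Taylor-Hood finite element method for the surface Stokes problem without penalization}, arXiv:2506.20419 (2025).

\bibitem{DE}
{\sc G.~Dziuk and C.~M. Elliott}, {\em Finite element methods for surface PDEs}, Acta Numerica, 22 (2013), pp.~289--396.

\bibitem{EM}
{\sc C.~M. Elliott and A.~Mavrakis}, {\em SFEM for the Lagrangian formulation of the surface Stokes problem}, arXiv:2410.19470 (2024).

\bibitem{EG}
{\sc A.~Ern and J.-L. Guermond}, {\em Finite element quasi-interpolation and best approximation}, ESAIM: M2AN, 51 (2017), pp.~1367--1385.

\bibitem{Fries}
{\sc T.-P. Fries}, {\em Higher-order surface FEM for incompressible Navier-Stokes flows on manifolds}, Int. J. Numer. Methods Fluids, 88 (2018), pp.~55--78.

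\bibitem{GNS}
{\sc V.~Girault, R.~H. Nochetto, and L.~R. Scott}, {\em Maximum-norm stability of the finite element Stokes projection}, J. Math. Pures Appl., 84 (2005), pp.~279--330.

\bibitem{GL}
{\sc J.~Guzm\'an and D.~Leykekhman}, {\em Pointwise error estimates of finite element approximations to the Stokes problem on convex polyhedra}, Math. Comp., 81 (2012), pp.~1879--1902.

\bibitem{HLL}
{\sc P.~Hansbo, M.~G. Larson, and K.~Larsson}, {\em Analysis of finite element methods for vector Laplacians on surfaces}, IMA J. Numer. Anal., 40 (2020), pp.~1652--1701.

\bibitem{HP}
{\sc H.~Hardering and S.~Praetorius}, {\em Parametric finite-element discretization of the surface Stokes equations: inf-sup stability and discretization error analysis}, IMA J. Numer. Anal. (2024), drae080; arXiv:2309.00931.

\bibitem{JOR}
{\sc T.~Jankuhn, M.~A. Olshanskii, and A.~Reusken}, {\em Incompressible fluid problems on embedded surfaces: Modeling and variational formulations}, Interfaces Free Bound., 20 (2018), pp.~353--377.

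\bibitem{NNV}
{\sc M.~Nestler, I.~Nitschke, and A.~Voigt}, {\em A finite element approach for vector- and tensor-valued surface PDEs}, J. Comput. Phys., 389 (2019), pp.~48--61.

\bibitem{NHP}
{\sc V.~V. Neumann, H.~Hardering, and S.~Praetorius}, {\em Geometric surface finite elements}, arXiv:2612.15052 (2026).

\bibitem{NS}
{\sc J.~A. Nitsche and A.~H. Schatz}, {\em Interior estimates for Ritz-Galerkin methods}, Math. Comp., 28 (1974), pp.~937--958.

\bibitem{Reusken}
{\sc A.~Reusken}, {\em Analysis of the Taylor-Hood surface finite element method for the surface Stokes equation}, Math. Comp., 94 (2025), doi:10.1090/mcom/4008; arXiv:2401.03561.

\bibitem{SW}
{\sc A.~H. Schatz and L.~B. Wahlbin}, {\em Interior maximum norm estimates for finite element methods}, Math. Comp., 31 (1977), pp.~414--442.

\bibitem{Shubin}
{\sc M.~A. Shubin}, {\em Pseudodifferential Operators and Spectral Theory}, 2nd ed., Springer, Berlin, 2001.

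\bibitem{Stein}
{\sc E.~M. Stein}, {\em Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, Princeton, 1993.

\bibitem{WZ}
{\sc S.~Wu and H.~Zhou}, {\em Stabilized Morley FEM for surface Stokes in stream-function formulation: Optimal convergence via a new geometric estimate}, arXiv:2607.26664 (2026).

\end{thebibliography}

\end{document}
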